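\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tS}{S}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title[Definability of $\aleph_0$-stable groups: a short proof]
{A short proof of the definability of groups in $\aleph_0$-stable metric structures}
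\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Ben Yaacov's theorem that type-definable groups in
  $\aleph_0$-stable continuous theories are definable.
  It uses no ranks, no generic types and no change of metric,
  and rests on two observations:
  \begin{enumerate}
  \item Keeping a fixed translation-invariant set of pairs more than $\delta$ apart
    is an open condition, so it survives translation by elements logically close to
    the group; and
  \item If the group is not definable, then iterating such translations produces a
    binary tree of $\delta$-separated approximate cosets, and hence too many types.
  \end{enumerate}
\end{abstract}

\maketitle

\section*{Introduction}

In a classical $\aleph_0$-stable theory there is no difference between type-definable
groups and definable ones.
The usual explanation has two steps.
By a theorem of Hrushovski \cite{Hru90}, a type-definable group in a stable theory is
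an intersection of definable groups, and by the descending chain condition finitely
many of these suffice.

In continuous logic a closed set $X$ is called definable when $d(x,X)$ is a definable
predicate.
For a type-definable set this says that points which are close enough to $X$ in the
logic topology are also close to it in the metric.
Stability alone no longer gives the first step above: Hanson \cite{Han20} exhibits a
type-definable group in a superstable continuous theory which is not an intersection
of definable subgroups.
The conclusion is nevertheless true.
Berenstein \cite{Ber06} obtained it for probability algebras, and Ben Yaacov
\cite[Theorem~4.1]{Ben10a} for all $\aleph_0$-stable continuous theories.

Ben Yaacov's proof, which is the only one we know of, first treats groups with an
invariant metric.
There it compares the $\varepsilon$-Morley ranks and degrees of the group and of an
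approximate translate, using the topometric Cantor-Bendixson analysis of \cite{Ben08}.
The general case is then reduced to this one.
The reduction passes to the connected component, obtains an invariant metric there
from the definability of the generic type \cite{Ben10b}, and modifies that metric so
that it extends to the whole sort, by a construction from \cite{Ben05}.

Here we prove the same theorem directly from the definition of $\aleph_0$-stability,
using only compactness and Tietze's Extension Theorem.
The mechanism can be seen in a classical example.

\begin{exm}
  Let $M$ be a saturated model of $\Th(\mathbb{Z},+)$.
  The group $G = \bigcap_n 2^nM$ is type-definable and not definable.
  The elements $a_n = 2^n$ approach $G$ in the logic topology without entering it,
  and the translates $\sum_{i<n} s_ia_i + 2^nM$, for $s \in \{0,1\}^n$, form a binary
  tree.
  Its branches give continuum many types over $\mathbb{Z}$.
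\end{exm}

We show that every type-definable group $G$ which is not definable gives rise to a
tree of this kind.
There are two obstacles.
Outside $G$ the product is multi-valued and need not be associative.
Also, each translation may distort the metric, whereas the branches must remain
$\delta$-separated for one $\delta$ at all depths.
We avoid the first by composing translations instead of multiplying the translating
elements.
For the second, we ask each composite to keep a fixed set of pairs $D \subseteq G^2$
more than $\delta$ apart.
Since $D$ is invariant under $G$, this requirement is unaffected by one more
translation by an element of $G$.
Since the inequality is strict, it is also unaffected by one more translation by an
element logically close to $G$, with the \emph{same} $\delta$.
So no errors accumulate.

Several ingredients are borrowed.
The definability criterion, the multi-valued product, and the idea of translating $G$
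by a point which is logically near it and metrically far from it are from
\cite[Fact~1.7, Lemma~1.23 and Lemma~2.10]{Ben10a}
(numbering follows the arXiv version).
Counting types by binary trees goes back to Morley \cite{Mor65}, and for the metric
setting see \cite[Section~3]{Ben08}.
A tree of cosets is a familiar way of proving the descending chain condition.
In classical logic, Milliet \cite{Mil11} has also obtained definable envelopes of
type-definable groups from a bound on the number of types, namely smallness.
Our contribution is Lemma~\ref{lem:Step}, which allows the translation to be
iterated.
The borrowed lemmas are all proved below.

Section~\ref{sec:Definability} fixes terminology and contains three elementary lemmas,
valid in any theory.

Section~\ref{sec:Main} contains the construction of the tree and the proof of the main
theorem (Theorem~\ref{thm:Main}).

Section~\ref{sec:Chains} recovers the metric descending chain condition.

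\medskip

The only background needed is the basic formalism of continuous logic, for which see
\cite{BU10} or \cite{BBHU08}.

\section{Definability properties}
\label{sec:Definability}

We work in a monster model $\fM$ of a complete continuous theory $T$, and all
parameter sets are small.
Formulae may have parameters and take values in $[0,1]$, as does the metric.
We fix $S = \fM^n$ with the maximum metric, and write
$B(X,\varepsilon) = \{x \in S \colon d(x,X) < \varepsilon\}$.

\subsection{Type-definable sets and open sets}

\begin{dfn}
  \begin{enumerate}
  \item A set is \emph{type-definable} over $A$ if it is the common zero set of a
    family of formulae over $A$.
  \item A set is \emph{open} if its complement is type-definable over some parameter
    set. (We never use this word in its metric sense.)
  \item A non-empty type-definable set $X$ is \emph{definable} over $A$ if $d(x,X)$
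    is a definable predicate over $A$, that is, a uniform limit of formulae over $A$.
  \item A \emph{type-definable group} is a type-definable set $G \subseteq S$ with a
    group law whose graph is type-definable.
  \end{enumerate}
\end{dfn}

We shall use the following standard facts from \cite{BU10,BBHU08}, mostly without
comment.

\begin{fct}
  \begin{enumerate}
  \item (Compactness.) If a small family of type-definable sets has empty
    intersection, then so does a finite subfamily.
  \item Sets type-definable over $A$ correspond to closed sets of types over $A$.
    They are closed under finite unions, intersections and existential quantification.
  \item Definable predicates over $A$ correspond to continuous $[0,1]$-valued
    functions on the space of types over $A$.
    If $\varphi(x,y)$ is one then so is $\inf_y \varphi(x,y)$, and the infimum is
    attained in $\fM$.
  \end{enumerate}
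\end{fct}

\begin{lem}
  \label{lem:Formula}
  Let $X$ be type-definable over $A$ and let $U \supseteq X$ be open.
  Then some formula over $A$ is equal to $0$ on $X$ and to $1$ outside $U$.
\end{lem}
\begin{proof}
  Let $X$ be the common zero set of the formulae $\varphi_i$ over $A$.
  The conditions $\varphi_i(x) \leq 1/k$, for all $i$ and $k$, are jointly
  inconsistent with $x \notin U$.
  By compactness there are $k$ and a maximum $\psi$ of finitely many $\varphi_i$ such
  that $\psi > 1/k$ outside $U$.
  Take $\min(1,k\psi)$.
\end{proof}

\begin{lem}
  \label{lem:Criterion}
  Let $X \subseteq S$ be non-empty and type-definable over $A$.
  Suppose that for every $\varepsilon > 0$ there is an open set $V$ with
  $X \subseteq V \subseteq B(X,\varepsilon)$.
  Then $X$ is definable over $A$.
\end{lem}
\begin{proof}
  Given $\varepsilon$ and $V$, take $\varphi$ for $X \subseteq V$ as in
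  Lemma~\ref{lem:Formula}, and let
  \begin{gather*}
    \psi(x) = \inf_y \, \min\bigl( 1, \varphi(y) + d(x,y) \bigr).
  \end{gather*}
  Taking $y \in X$ gives $\psi(x) \leq d(x,X)$.
  For any $y$, either $\varphi(y) = 1$, or else $y \in V$ and so
  $d(x,y) \geq d(x,X) - \varepsilon$.
  Hence $\psi(x) \geq d(x,X) - \varepsilon$.
  Thus $d(x,X)$ is a uniform limit of formulae over $A$.
\end{proof}

\subsection{Extending the group law}

\begin{lem}
  \label{lem:Product}
  Let $G \subseteq S$ be a type-definable group.
  One can assign to all $a,x \in S$ a non-empty set $a * x \subseteq S$ so that the
  relation $z \in a * x$ is type-definable in $(a,x,z)$, and $a * x = \{ax\}$
  whenever $a,x \in G$.
\end{lem}
\begin{proof}
  Let $G$ and its law be type-definable over $A$.
  For every $r$, the subsets of $G^2 \times S$ given by $d(ax,z) \leq r$ and by
  $d(ax,z) \geq r$ are type-definable over $A$.
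  So $d(ax,z)$ is a continuous function of $\tp(a,x,z/A)$ on a closed subset of the
  compact Hausdorff space $\tS_{3n}(A)$.
  By Tietze's Extension Theorem it extends to a definable predicate $\varphi(a,x,z)$
  on $S^3$.
  Take
  \begin{gather*}
    a * x = \bigl\{ z \in S \colon \varphi(a,x,z) = \inf_w \varphi(a,x,w) \bigr\}.
    \qedhere
  \end{gather*}
\end{proof}

\section{The main theorem}
\label{sec:Main}

\subsection{Trees}

The distance between two types over $B$ is the infimum of the distances between their
realisations.
The theory $T$ is \emph{$\aleph_0$-stable} if the spaces $\tS_n(B)$ are separable in
this metric for all countable $B$.

Say that $X,Y \subseteq S$ are \emph{$\delta$-apart} if $d(x,y) > \delta$ for all
$x \in X$ and $y \in Y$.
If $Y$ is type-definable then the set of points which are $\delta$-apart from $Y$ is
open, its complement being defined by $\exists y \in Y \; d(x,y) \leq \delta$.

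\begin{lem}
  \label{lem:Tree}
  Let $\delta > 0$ and let $\cF$ be a non-empty family of non-empty type-definable
  subsets of $S$.
  Suppose that every open set which contains a member of $\cF$ contains two members
  which are $\delta$-apart.
  Then $T$ is not $\aleph_0$-stable.
\end{lem}
\begin{proof}
  For $s \in 2^{<\omega}$ we choose $X_s \in \cF$ and a formula $\varphi_s$ vanishing
  on $X_s$, in such a way that, writing $F_s = \{x \colon \varphi_s(x) \leq 1/2\}$,
  the sets $F_{s0}$ and $F_{s1}$ are contained in $F_s$ and are $\delta$-apart.

  Start with any $X_\emptyset \in \cF$ and $\varphi_\emptyset = 0$.
  Given $X_s$ and $\varphi_s$, the open set $U = \{x \colon \varphi_s(x) < 1/2\}$
  contains $X_s$, so it contains $X_{s0},X_{s1} \in \cF$ which are $\delta$-apart.
  The points of $U$ which are $\delta$-apart from $X_{s1}$ form an open set containing
  $X_{s0}$, and Lemma~\ref{lem:Formula} applied to it gives $\varphi_{s0}$.
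  Then the points of $U$ which are $\delta$-apart from $F_{s0}$ form an open set
  containing $X_{s1}$, and the same lemma gives $\varphi_{s1}$.

  Let $B$ be the countable set of parameters occurring in the $\varphi_s$.
  For each $\eta \in 2^\omega$, compactness gives a type over $B$ all of whose
  realisations lie in $\bigcap_k F_{\eta\rest k}$.
  These continuum many types are at distance at least $\delta$ from one another, so
  $\tS_n(B)$ is not separable.
\end{proof}

\subsection{Separating maps}
\label{sec:Separating}

Fix a type-definable group $G \subseteq S$, a product $*$ as in
Lemma~\ref{lem:Product}, and $\varepsilon > 0$.
Let
\begin{gather*}
  D = \bigl\{ (gxh,gyh) \colon g,h,x,y \in G, \ d(x,y) \geq \varepsilon \bigr\}.
\end{gather*}
This set is type-definable and invariant under translations by $G$, and by
cancellation it misses the diagonal.
By compactness we may fix $\delta > 0$ such that $d(u,v) > \delta$ for all
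$(u,v) \in D$.

\begin{dfn}
  A \emph{multi-valued map} $f$ assigns to each $x \in S$ a non-empty set
  $f(x) \subseteq S$, so that the relation $y \in f(x)$ is type-definable.
  It is \emph{separating} if $f(u)$ and $f(v)$ are $\delta$-apart for all
  $(u,v) \in D$.
\end{dfn}

By the choice of $\delta$, the identity $x \mapsto \{x\}$ is separating.
For a multi-valued map $f$, a set $X \subseteq S$ and $a \in S$, put
\begin{gather*}
  f(X) = \bigcup_{x \in X} f(x), \qquad f_a(x) = f(a * x).
\end{gather*}
Then $f(G)$ is non-empty and type-definable.
The relation $y \in f_a(x)$ is type-definable jointly in $(a,x,y)$, and each $f_a$ is
again a multi-valued map.

\begin{lem}
  \label{lem:Step}
  Let $f$ be separating and let $U \supseteq f(G)$ be open.
  Then there is an open set $V \supseteq G$ such that for every $a \in V$:
  \begin{enumerate}
  \item \label{item:Sep} The map $f_a$ is separating.
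  \item \label{item:In} We have $f_a(G) \subseteq U$.
  \item \label{item:Far} If $d(a,G) \geq \varepsilon$ then $f_a(G)$ and $f(G)$ are
    $\delta$-apart.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $V$ be the set of $a \in S$ which satisfy none of the following conditions:
  \begin{align}
    \label{eq:Sep}
    & \exists\, (u,v) \in D \ \ \exists\, y \in f_a(u) \ \ \exists\, z \in f_a(v)
      \colon \quad d(y,z) \leq \delta, \\
    \label{eq:In}
    & \exists\, x \in G \ \ \exists\, y \in f_a(x)
      \colon \quad y \notin U, \\
    \label{eq:Far}
    & \exists\, g,h \in G \ \ \exists\, y \in f_a(h) \ \ \exists\, z \in f(gh)
      \colon \quad d(a,g) \geq \varepsilon \ \text{ and } \ d(y,z) \leq \delta.
  \end{align}
  Each of them is type-definable in $a$, so $V$ is open.

  Let $a \in G$, so that $f_a(x) = f(ax)$ for all $x \in G$.
  Then \eqref{eq:Sep} fails, because $(u,v) \in D$ implies $(au,av) \in D$ and $f$ is
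  separating.
  Next, \eqref{eq:In} fails because $f(G) \subseteq U$.
  Finally, \eqref{eq:Far} fails, because $d(a,g) \geq \varepsilon$ implies
  $(ah,gh) \in D$ and $f$ is separating.
  Thus $G \subseteq V$.

  Now let $a \in V$.
  Items \ref{item:Sep} and \ref{item:In} are the negations of \eqref{eq:Sep} and
  \eqref{eq:In}.
  For \ref{item:Far}, suppose that $d(a,G) \geq \varepsilon$ and let $h,k \in G$.
  Then $g = kh^{-1}$ lies in $G$, so $d(a,g) \geq \varepsilon$.
  As \eqref{eq:Far} fails, $f_a(h)$ and $f(gh) = f(k)$ are $\delta$-apart.
\end{proof}

\subsection{The definability proof}

\begin{thm}[Ben Yaacov]
  \label{thm:Main}
  If $T$ is $\aleph_0$-stable then every type-definable group $G$ is definable, over
  any set over which it is type-definable.
\end{thm}
\begin{proof}
  Suppose not.
  By Lemma~\ref{lem:Criterion} there is $\varepsilon > 0$ such that every open set
  $V \supseteq G$ contains a point $a$ with $d(a,G) \geq \varepsilon$.
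  For this $\varepsilon$, take $D$ and $\delta$ as in Section~\ref{sec:Separating},
  and let
  \begin{gather*}
    \cF = \bigl\{ f(G) \colon f \text{ is separating} \bigr\}.
  \end{gather*}
  This family is non-empty, since it contains $G$.
  Suppose that $f$ is separating and $U \supseteq f(G)$ is open.
  Take $V$ as in Lemma~\ref{lem:Step}, and $a \in V$ with $d(a,G) \geq \varepsilon$.
  Then $f(G)$ and $f_a(G)$ belong to $\cF$, are contained in $U$, and are
  $\delta$-apart.
  By Lemma~\ref{lem:Tree}, $T$ is not $\aleph_0$-stable, a contradiction.
\end{proof}

\begin{rmk}
  Nothing was assumed about the metric on $G$, or about the number of conditions
  defining $G$.
  The hypothesis on $T$ was used only through the separability of the spaces of types
  in $S$ over countable sets, so the proof applies unchanged when $S$ is an imaginary
  sort.
  Moreover, the tree in Lemma~\ref{lem:Tree} involves only countably many formulae.
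  For an uncountable language it is therefore enough that the reducts of $T$ to
  countable sublanguages be $\aleph_0$-stable.
\end{rmk}

\section{An application: descending chains}
\label{sec:Chains}

The metric descending chain condition \cite[Theorem~5.5]{Ben10a} follows just as it
does in that paper, so it too is independent of ranks and generic types.

\begin{cor}
  Let $T$ be $\aleph_0$-stable, let $(G_\alpha)_{\alpha<\lambda}$ be a small
  decreasing chain of type-definable subgroups of a type-definable group, and let
  $H = \bigcap_\alpha G_\alpha$.
  Then for every $\varepsilon > 0$ there is $\alpha < \lambda$ such that
  $G_\alpha \subseteq B(H,\varepsilon)$.
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:Main} the group $H$ is definable, so the set
  $\{x \colon d(x,H) \geq \varepsilon\}$ is type-definable.
  It is disjoint from $\bigcap_\alpha G_\alpha$, and hence, by compactness, from some
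  $G_\alpha$.
\end{proof}

\end{document}
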